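# Heterogeneous Teamwise Competitions: Uniqueness for Every Rank-Based Reward

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-layer mean field competition of Yu, Zhang and Zhou with heterogeneous teams, a case in which even existence of an equilibrium was left open. A time change turns the game between team managers into the mean field version of the multi-prize nested lottery contest. Our main theorem states that, with convex costs and rates in a compact range, this contest has exactly one equilibrium for every nonincreasing reward and every population. It requires neither Lasry–Lions monotonicity nor small heterogeneity, and the proof rests on total positivity. For the team model we obtain existence for all parameters, the exact parameter region of uniqueness, and uniqueness with endogenous entry. For contests with $N$ players we prove uniqueness of the symmetric equilibrium under private information for every $N$. Under complete information and smooth rewards we prove uniqueness for all large $N$, with convergence at rate $1/N$. A three-player example shows that uniqueness can fail when players value the ranks differently.

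## 1 Introduction

We consider a race among many large teams of unequal strength. Inside each team, a continuum of workers supplies the intensity of a Poisson project. Each team is paid according to the rank of its completion time, and its manager chooses how many workers to hire. The question is whether the reward scheme determines the outcome of the race. Comparative statics and reward design both depend on the answer.

The model is due to Yu, Zhang and Zhou [14] and builds on the Poisson competition of Nutz and Zhang [11]. For identical teams and rewards proportional to $(1-r)^p$, where $r$ is the rank, the symmetric equilibria are computed explicitly in [14]. Section 5.2 of that paper formulates the game with heterogeneous teams. Existence is left open there, even for finitely many types and a compact range of team sizes.

We show that existence follows from the distributional method of Mas-Colell [10]. The substantial problem is uniqueness. The general uniqueness theorems for rank-based mean field games in [1, 2] assume the monotonicity condition of Lasry and Lions [9]. In the present game that condition holds for convex rewards. It is violated by strictly concave ones, such as $(1-r)^p$ with $p<1$.

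The same difficulty appears in contest theory. We will see that the managers play the nested lottery contest of Clark and Riis [3], whose interpretation as a race is discussed by Fu and Lu [5]. With one prize, that game is aggregative and uniqueness is classical [13]. With several prizes it is not aggregative. Fu, Wu and Zhu proved existence [6], and they proved uniqueness for identical or weakly heterogeneous players [7].

Our main result, Theorem 1, gives uniqueness in the mean field contest with no condition on the shape of the reward or on the degree of heterogeneity. Theorem 2 solves the problem posed in [14] and identifies exactly when its equilibrium is unique. Theorem 3 allows unrestricted team sizes and a fixed cost of entry. Theorem 4 treats finitely many contestants. For large contests with a common smooth reward, it replaces weak heterogeneity by arbitrary bounded heterogeneity.

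The proof uses the order of the contestants in place of an integral inequality. Given two equilibria, the teams that speed up and the teams that slow down occupy finitely many ordered blocks. We move each block separately from one equilibrium to the other. The Jacobian of this deformation has no fixed sign pattern. However, after its rows are evaluated at suitably shifted points, it can be compared with a totally nonnegative substochastic matrix. This shows that its principal minors are positive, and a theorem of Gale and Nikaido [8] finishes the argument. The comparison uses an eigenvalue property of totally positive matrices due to Friedland [4].

Section 2 reduces the two-layer game to a static contest. Section 3 states the mean field results, and Section 4 deals with finitely many teams. Section 5 discusses what remains open. All theorems are proved in Appendix A.

*List of model parameters.*

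- $R$: reward as a function of the rank;
- $K,p$: size and exponent of the power reward;
- $\varepsilon\in[0,1]$: division effect within a team;
- $\beta\in[0,1)$, $c>0$: a team's fixed-salary share and effort cost;
- $\theta\in(0,1)$: the manager's share;
- $\kappa_0\ge0$, $k>0$, $\delta>0$: a team of size $z>0$ costs $\kappa_0+kz^\delta$.

## 2 From the Two-Layer Game to a Static Contest

### 2.1 Setup

A *reward* is a nonincreasing, right-continuous function $R:[0,1]\to[0,\infty)$ that is not constant on $[0,1)$. We write $w=-dR$ for the associated finite measure on $(0,1)$. The *power reward* of [14] is
$$R(r)=K(1+p)(1-r)^p,\qquad K,p>0.$$

As in [11, 14], each team carries a unit exponential variable $Z$, and the exact law of large numbers holds across teams. A team finishes when its integrated intensity reaches $Z$. If this happens at time $T$, it earns $R(\rho(T))$, where $\rho(t)$ is the fraction of teams that have finished by time $t$. A team that never finishes earns nothing.

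In a team of size $z$ whose members exert effort $\bar\alpha(t)$, the intensity is $z\bar\alpha(t)$. A member who exerts $\alpha(t)$ receives
$$\mathbb E\Big[(1-\theta)z^{-\varepsilon}R(\rho(T))\Big(\beta+(1-\beta)\frac{\alpha(T)}{\bar\alpha(T)}\Big)1_{\{T<\infty\}}-c\int_0^T\alpha(t)^2dt\Big].$$
The manager receives the fraction $\theta$ of the team's reward and pays the size cost. The parameters $\beta$ and $c$ vary from team to team.

### 2.2 Equilibrium effort and a common clock

The worker's payoff equals
$$\int_0^\infty e^{-\int_0^tz\bar\alpha}\Big[(1-\theta)z^{1-\varepsilon}R(\rho)\big(\beta\bar\alpha+(1-\beta)\alpha\big)-c\alpha^2\Big]dt .$$
Maximizing pointwise recovers the equilibrium effort of [14, Section 5.2]. The team's intensity is then $xR(\rho(t))$, where
$$x=az^{2-\varepsilon},\qquad a=\frac{(1-\theta)(1-\beta)}{2c}.$$
We call $x$ the team's *rate* and $a$ its *efficiency*.

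Let $m$ be the distribution of rates, and put
$$F_m(s)=\int(1-e^{-xs})\,m(dx).$$
With $S(t)=\int_0^tR(\rho(u))du$, we have $\rho=F_m(S)$ and $S'=R(F_m(S))$. The right-hand side is nonincreasing in $S$, so this equation has a unique solution with $S(0)=0$. The solution increases to $\inf\{s:R(F_m(s))=0\}\in(0,\infty]$.

Thus $m$ determines $\rho$, and a team with rate $x>0$ almost surely earns $R(F_m(Z/x))$. Its expected reward is
$$U_m(x)=\int_0^\infty xe^{-xs}R(F_m(s))\,ds. \tag{1}$$
We set $U_m(0)=0$. Dividing the manager's payoff by $\theta$, we see that he maximizes
$$U_m(x)-1_{\{x>0\}}\frac{\kappa_0+k(x/a)^\gamma}{\theta},\qquad \gamma=\frac{\delta}{2-\varepsilon}. \tag{2}$$

Let $\pi=m((0,\infty))$, and let $q_m:(0,\pi)\to(0,\infty)$ be the inverse of $F_m$. By Fubini's theorem,
$$U_m(x)=R(0)-\int_{(0,\pi)}e^{-xq_m(r)}\,w(dr),\qquad x>0. \tag{3}$$
So $U_m$ is real analytic on $(0,\infty)$. If $w((0,\pi))>0$, then $U_m'>0$ and $U_m''<0$.

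## 3 Competition Among Heterogeneous Teams

### 3.1 Uniqueness for an Arbitrary Reward

A *population* consists of a compact metric space $I$ of types, a probability measure $\mu$ on $I$, action sets $\mathcal X_i\subset[0,\infty)$ and costs $C_i:\mathcal X_i\to\mathbb R$.

**Definition 1.** An *equilibrium* is the joint law of a pair $(i,X)$ such that $i$ has law $\mu$ and
$$X\in\operatorname*{arg\,max}_{x\in\mathcal X_i}\{U_m(x)-C_i(x)\}\quad\text{a.s.},$$
where $m$ is the law of $X$.

Teams of the same type may choose different rates. Every equilibrium can be realized in pure strategies on the atomless space of teams $I\times[0,1]$.

We call the population *convex* if $\mathcal X_i=[x_i^-,x_i^+]$ with positive endpoints that are continuous in $i$, and $C_i(x)$ is jointly continuous and convex in $x$. The costs need not be differentiable, and the types need not be ordered.

**Theorem 1.** *For every reward and every convex population there is exactly one equilibrium. In it, the rate is a function of the type.*

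Uniqueness comes from the following comparison principle, which does not involve the costs. Its second part concerns entry and uses the condition
$$R\in C^1[0,1),\qquad 0<-R'(r)\le C(1-r)^{\nu-1}\quad\text{for some }C>0,\ \nu\in(0,1]. \tag{S}$$
Every power reward satisfies (S).

**Proposition 1.** *Let $X,\tilde X$ be random variables with values in $\{0\}\cup[\underline x,\bar x]$, where $0<\underline x<\bar x$, and with laws $m,\tilde m$. Suppose that, almost surely on $\{X>0\}$, we have $\tilde X>0$ and*
$$(\tilde X-X)\big(U_{\tilde m}'(\tilde X)-U_m'(X)\big)\ge0. \tag{4}$$
*Let $E=\{X=0<\tilde X\}$ and $\pi=\mathbb P(X>0)$.*

*(a) If $\mathbb P(E)=0$ and $w((0,\pi))>0$, then $X=\tilde X$ a.s.*

*(b) Suppose that $\mathbb P(E)>0$ and that (S) holds. If $b\in[\underline x,\bar x]$ satisfies $\tilde X\le b$ on $E$ and $\tilde X\ge b$ on $\{X>0\}$, then $U_{\tilde m}(b)<U_m(b)$.*

**Remark 1.** A monotonicity argument would try to show that the expectation of the left side of (4) is negative. Part (a) asserts only that this quantity is negative with positive probability when $X\ne\tilde X$. That weaker property suffices for uniqueness and holds for all rewards.

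### 3.2 Equilibrium Team Sizes in a Bounded Range

We return to the managers' problem (2). The type is now the efficiency $a$, whose law $\mu$ is supported in an interval $[\underline a,\bar a]\subset(0,\infty)$. Sizes are chosen from a set $\mathcal Z$. The open problem in [14] is formulated for $\mathcal Z=[z_-,z_+]$ with $0<z_-<z_+$.

**Theorem 2.**

*(i) If $\mathcal Z=[z_-,z_+]$ or $\mathcal Z=\{0\}\cup[z_-,z_+]$, an equilibrium exists for every reward, every $\mu$ and all parameter values.*

*(ii) If $\mathcal Z=[z_-,z_+]$ and $\delta\ge2-\varepsilon$, it is unique for every reward and every $\mu$.*

*(iii) Let $\mathcal Z=[z_-,z_+]$, let $R$ be the power reward, and fix all parameters except $k$ and $\mu$. The equilibrium completion curve $\rho$ is unique for every $k>0$ and every $\mu$ if and only if*
$$p>1\quad\text{or}\quad\delta\ge2-\varepsilon .$$
*When both conditions fail, two types suffice for multiplicity.*

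**Remark 2.** By Theorem 1, part (ii) remains true when $\theta,k,\delta,\varepsilon$ and $z_\pm$ also depend continuously on the type.

Theorem 1 also applies to the partnership model of [14, Section 3.3] with $\varepsilon=0$ and $\mathcal Z=[z_-,z_+]$. There $\theta=0$, and a partner maximizes $\frac{1+\beta}{2}U_m(az^2)-(\kappa_0+kz^\delta)/z$. This cost is convex in $z^2$ when $\delta\ge3$. Heterogeneous partnerships therefore have a unique equilibrium for every reward in that case.

### 3.3 Unrestricted Team Sizes and Entry

We now let each manager choose any size, including zero, as in [14, Section 3.1]. The fixed cost makes his problem nonconvex, and the mass of active teams becomes part of the equilibrium.

**Theorem 3.** *Let $\mathcal Z=[0,\infty)$, $\delta>2-\varepsilon$ and $\kappa_0\ge0$, and let $R$ satisfy (S). For every $\mu$ there is exactly one equilibrium. The teams that are assembled are the most efficient ones.*

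This is consistent with the nonexistence region found in [14], where all teams are required to choose the same size.

## 4 Finitely Many Teams

Suppose that $N\geq2$ teams compete for prizes $R_1\ge\dots\ge R_N\ge0$ with $R_1>R_N$. The pointwise maximization of Section 2.2 gives team $i$ the intensity $x_iR_{n+1}$ after $n$ teams have finished. The prizes are therefore allocated in increasing order of $Z_i/x_i$. Equivalently, each successive prize goes to a remaining team with probability proportional to its rate. This is the nested lottery contest of [3].

**Theorem 4.**

*(i) (Private information.) Let the types be private and drawn independently from a convex population. For every $N\ge2$ and every prize schedule, there is exactly one symmetric Bayes–Nash equilibrium.*

*(ii) (Complete information.) Fix a reward $R\in C^1[0,1]$ and $0<\underline x<\bar x$, and let $R_n=R(\frac{n-1}{N-1})$. There are constants $N_0$ and $C$, depending only on $R,\underline x,\bar x$, with the following property. For $N\ge N_0$ and any continuous convex costs $C_1,\dots,C_N$ on closed subintervals of $[\underline x,\bar x]$, the contest has exactly one Nash equilibrium $x^N$. If $x^*$ is the mean field equilibrium of the population with these $N$ equally likely types, then*
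$$\max_i|x_i^N-x_i^*|\le CN^{-1/2}.$$
*If $R\in C^2[0,1]$, the bound improves to $C/N$.*

Our players value the ranks in the same way, up to a factor that can be absorbed into the cost. The model of [7] also allows individual prize valuations. Without a restriction on these, uniqueness fails.

**Example.** Take three players. Players 1 and 3 value the three places at $(1,1,0)$, and player 2 values them at $(1,0,0)$. The costs are linear, with slopes $(\frac1{4\eta},1,4\eta^2)$. Writing $\Sigma=x_1+x_2+x_3$, the expected rewards are
$$\frac{x_1}{x_1+x_2}+\frac{x_1}{x_1+x_3}-\frac{x_1}{\Sigma},\qquad \frac{x_2}{\Sigma},\qquad 1-\frac{x_1x_2}{\Sigma}\Big(\frac1{x_1+x_3}+\frac1{x_2+x_3}\Big).$$
Each is concave in the player's own rate, so the first order conditions are sufficient.

Put $x=(\eta u_1,\eta u_2,u_3)$ and multiply the three conditions by $\eta$, $1$ and $\eta^{-2}$. They extend smoothly to $\eta=0$, where they read
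$$\frac{u_2}{(u_1+u_2)^2}=\frac14,\qquad \frac1{u_3}=1,\qquad \frac{4u_1u_2}{u_3^3}=4 .$$
Thus $u_3=1$, $u_1=1/u_2$ and $(u_2-1)(u_2^3-3u_2^2-u_2-1)=0$. There are simple roots at $1$ and in $(3,4)$. By the implicit function theorem, the contest has at least two equilibria for all small $\eta>0$. Both persist if the valuations are perturbed slightly to be strictly decreasing.

## 5 Discussion

Three questions are not settled here.

1. We do not know whether uniqueness under complete information holds for every $N$ when the prizes are common. Our proof gives no explicit value of $N_0$.
2. Proposition 1 needs the positive rates to be bounded away from zero. This is automatic in Theorem 3, but our argument does not give it for unrestricted sizes when $\delta=2-\varepsilon$.
3. If managers can adjust team sizes over time, the common clock of Section 2.2 is lost.

## Appendix A Proofs

A matrix is *totally nonnegative* if all its minors are nonnegative, and *strictly totally positive* if they are all positive. We use the following standard facts [12].

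- Strictly totally positive matrices are dense among totally nonnegative ones.
- If $P$ is square and strictly totally positive, its eigenvalues are real and positive, and $\big((-1)^{j+l}(P^{-1})_{jl}\big)$ is strictly totally positive.
- For nondecreasing $y_1,\dots,y_r$ and $s_1,\dots,s_r$, we have $(-1)^{r(r-1)/2}\det(e^{-y_js_l})\ge0$.

A *P-matrix* is a square matrix whose principal minors are positive. We use two results of Gale and Nikaido [8].

- **(GN1)** $A$ is a P-matrix if and only if no $u\ne0$ satisfies $u_j(Au)_j\le0$ for all $j$.
- **(GN2)** Let $\Phi$ be a differentiable map from a closed rectangle in $\mathbb R^n$ to $\mathbb R^n$ whose Jacobian is everywhere a P-matrix. If $\tau\ge\tau'$ and $\Phi(\tau)\le\Phi(\tau')$ componentwise, then $\tau=\tau'$.

### A.1 Two lemmas on total positivity

**Lemma 1.** *Let $P$ be a square totally nonnegative matrix with row sums less than one. If $y$ has no zero entry, then $(Py)_j/y_j\in[0,1]$ for some $j$.*

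*Proof.* Otherwise $y=\Lambda Py$ for a diagonal matrix $\Lambda$ with entries less than one. Since $P$ has spectral radius less than one, $\det(\mathrm{Id}-P)>0$. It therefore suffices to prove
$$\det(\mathrm{Id}-\Lambda P)\ge\det(\mathrm{Id}-P).$$
By density, we may assume that $P$ is strictly totally positive.

We first show that if a strictly totally positive matrix $T$ has all eigenvalues greater than one, then so does each principal submatrix. This is contained in [4], and the proof is short. The matrix $Q=\big((-1)^{j+l}(T^{-1})_{jl}\big)$ has positive entries and spectral radius less than one. Let $T^{(j)}$ be $T$ with row and column $j$ removed. For $\lambda\in[0,1]$,
$$\frac{\det(T^{(j)}-\lambda)}{\det(T-\lambda)}=\big((T-\lambda)^{-1}\big)_{jj}=\sum_{r\ge0}\lambda^r(Q^{r+1})_{jj}>0.$$
The eigenvalues of $T^{(j)}$ are positive and avoid $[0,1]$, so they exceed one. Induction gives the assertion.

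Apply this to $T=\big((-1)^{j+l}(P^{-1})_{jl}\big)$. It follows that all principal minors of $P^{-1}-\mathrm{Id}$ are positive. Adding the nonnegative diagonal matrix $\mathrm{Id}-\Lambda$ therefore cannot decrease the determinant. So $\det(P^{-1}-\Lambda)\ge\det(P^{-1}-\mathrm{Id})$, and we multiply by $\det P>0$. ∎

The next lemma is the central step. Its index set is either $\{1,\dots,n\}$ or $\{0,1,\dots,n\}$. The index $0$ is needed only for entry. The data are:

- a nonzero measure $\omega$ on $(0,\infty)$, and a probability measure $m$ with bounded support in $[0,\infty)$;
- nonzero finite measures $D_l$, concentrated on pairwise disjoint bounded intervals $J_l\subset(0,\infty)$ that are numbered from left to right;
- numbers $v_l>0$, for $l\ge1$, such that $D_l(dy)\le v_l\,y\,m(dy)$;
- positive points $\xi_l$, nondecreasing in $l$.

Put $\hat D_l(s)=\int e^{-ys}D_l(dy)$ and
$$f_l(x)=\int se^{-xs}\hat D_l(s)\,\omega(ds),\qquad g_l=-f_l',\qquad \Gamma(x)=\int s^2e^{-xs}F_m'(s)\,\omega(ds).$$
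Assume that these functions are finite on an open half-line containing all the $\xi_l$.

**Lemma 2.** *The matrix $A$ with entries*
$$A_{0l}=f_l(\xi_0),\qquad A_{jl}=f_l(\xi_j)-\xi_jg_l(\xi_j)+1_{\{j=l\}}\,\xi_jv_j\Gamma(\xi_j)\quad(j\ge1)$$
*is a P-matrix.*

*Proof.* Suppose that $u\ne0$ and $u_j(Au)_j\le0$ for all $j$. Principal submatrices of $A$ have the same form, so we may assume that no $u_j$ vanishes. Some index $j\ge1$ is present, because $A_{00}>0$. In particular $\Gamma>0$.

Put $\sigma_j=\operatorname{sgn}u_j$, $f=\sum_lu_lf_l$ and $g=-f'$. Our assumption reads
$$\sigma_0f(\xi_0)\le0,\qquad \sigma_jg(\xi_j)\ge v_j|u_j|\Gamma(\xi_j)+\frac{\sigma_jf(\xi_j)}{\xi_j}\quad(j\ge1). \tag{5}$$
Hence $f\not\equiv0$. The function $f$ is real analytic and tends to zero at infinity.

*Step 1: shifting the evaluation points.* We construct points $\zeta_j$, nondecreasing in $j$, such that for each $j$
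$$\sigma_jg(\zeta_j)<0,\qquad\text{or}\qquad j\ge1\ \text{ and }\ \sigma_jg(\zeta_j)>v_j|u_j|\Gamma(\zeta_j). \tag{6}$$

Let $O=\{fg>0\}=\{(f^2)'<0\}$. This open set is unbounded, since $f$ tends to zero and vanishes on no half-line. Put
$$\xi_j^*=\inf\big(O\cap[\xi_j,\infty)\big),\qquad \zeta_j=\xi_j^*+h.$$
These points are nondecreasing in $j$. The zeros of $fg$ are isolated, so $(\xi_j^*,\zeta_j]\subset O$ for all $j$ when $h>0$ is small. Also, $|f|$ is nondecreasing on $[\xi_j,\xi_j^*]$. We distinguish three cases according to the sign of $\sigma_jf$ immediately to the right of $\xi_j$.

- *The sign is negative.* Then $\sigma_jf<0$ on all of $(\xi_j,\zeta_j]$. Since $\zeta_j\in O$, we get $\sigma_jg(\zeta_j)<0$.
- *The sign is positive and $j\ge1$.* Then $\sigma_jf(\xi_j)\ge0$, and (5) gives $\sigma_jg(\xi_j)>0$. So $\sigma_jf$ has a negative derivative at $\xi_j$, which forces $\sigma_jf(\xi_j)>0$. Hence $\xi_j\in O$ and $\xi_j^*=\xi_j$. By (5), the second alternative of (6) holds at $\xi_j$. It therefore holds at $\zeta_j$ for small $h$.
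- *The sign is positive and $j=0$.* Then $f(\xi_0)=0$ by (5), so $\sigma_0g<0$ immediately to the right of $\xi_0$. We redefine $\zeta_0=\xi_0+h$, which preserves the order.

*Step 2: the matrix $(g_l(\zeta_j))_{j,l}$ is totally nonnegative.* We have
$$g_l(\zeta_j)=\int H(\zeta_j+y)\,D_l(dy),\qquad H(t)=\int s^2e^{-ts}\omega(ds).$$
Take rows $j_1<\dots<j_r$ and points $y_1<\dots<y_r$. The Cauchy–Binet formula gives
$$\det\big(H(\zeta_{j_a}+y_b)\big)=\int_{s_1<\dots<s_r}\det(e^{-\zeta_{j_a}s_b})\det(e^{-y_as_b})\prod_b s_b^2\,\omega(ds_b).$$
This is nonnegative, because the two determinants under the integral have the same sign. The intervals $J_l$ are ordered, so integrating against $D_{l_1}(dy_1)\cdots D_{l_r}(dy_r)$ with $l_1<\dots<l_r$ proves the claim.

*Step 3: normalization.* The $J_l$ are disjoint, so $\sum_{l\ge1}D_l(dy)/v_l\le y\,m(dy)$. Since $F_m'(s)=\int ye^{-ys}m(dy)$, it follows that
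$$\sum_{l\ge1}g_l/v_l\le\Gamma .$$
Choose $\eta>0$ so small that (6) remains true with $(1+\eta)\Gamma$ in place of $\Gamma$. If the index $0$ is present, choose $v_0$ so large that $g_0(\zeta_j)/v_0<\eta\Gamma(\zeta_j)$ for all $j$. Then
$$P_{jl}=\frac{g_l(\zeta_j)}{(1+\eta)\,v_l\,\Gamma(\zeta_j)}$$
is totally nonnegative and has row sums less than one. For $y_l=v_lu_l$, (6) gives
$$\frac{(Py)_j}{y_j}=\frac{\sigma_jg(\zeta_j)}{(1+\eta)v_j|u_j|\Gamma(\zeta_j)}\notin[0,1]\qquad\text{for all }j.$$
This contradicts Lemma 1. By (GN1), $A$ is a P-matrix. ∎

### A.2 Proof of Proposition 1

For $m\neq\delta_0$, define $\omega_m$ by requiring that $F_m'(s)\,\omega_m(ds)$ be the image of $w|_{(0,\pi)}$ under $q_m$. By (3),
$$-U_m''(x)=\int s^2e^{-xs}F_m'(s)\,\omega_m(ds)=:\Gamma_m(x). \tag{7}$$
If $R\in C^1[0,1)$, then $\omega_m(ds)=-R'(F_m(s))\,ds$. In that case we use this formula for $m=\delta_0$ as well.

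Put $W=U_{\tilde m}-U_m$. Call an outcome a *mover* if $X>0$ and $X\ne\tilde X$. Its *path* is the closed interval between $X$ and $\tilde X$. If $0<X<\tilde X$ and $y$ lies on the path, then (4) and strict concavity give
$$U_{\tilde m}'(y)\ge U_{\tilde m}'(\tilde X)\ge U_m'(X)\ge U_m'(y),$$
with at least one strict inequality. The case $\tilde X<X$ is symmetric. Thus
$$\operatorname{sgn}W'=\operatorname{sgn}(\tilde X-X)\quad\text{on the whole path of a mover.} \tag{8}$$

**Part (a).** Suppose that movers have positive probability. Then $W'$ is analytic and not identically zero, so $\{W'\ne0\}\cap[\underline x,\bar x]$ has finitely many components. By (8), each path lies in one of them.

Let $J_1,\dots,J_n$ be, from left to right, the components that contain a path with positive probability. Let $E_l$ be the event that the outcome is a mover with path in $J_l$, and let $\sigma_l$ be the sign of $W'$ on $J_l$. Put
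$$V=|\log(\tilde X/X)|,\qquad v_l=\operatorname*{ess\,sup}_{E_l}V>0.$$
The law of $(X,\tilde X)$ restricted to $E_l$ has compact support. This support contains a point $(x_l,\tilde x_l)$ with $\tilde x_l=x_le^{\sigma_lv_l}$. Both coordinates lie in the closure of $J_l$, and by continuity (4) gives
$$\sigma_l\big(U'_{\tilde m}(\tilde x_l)-U_m'(x_l)\big)\ge0. \tag{9}$$

For $\tau\in[0,1]^n$, set $X^\tau=Xe^{\sigma_l\tau_lV}$ on $E_l$, and $X^\tau=X$ elsewhere. Let $m_\tau$ be the law of $X^\tau$, and define
$$\xi_j(\tau)=x_je^{\sigma_j\tau_jv_j},\qquad \Phi_j(\tau)=-\sigma_jU'_{m_\tau}(\xi_j(\tau)).$$
By (9), $\Phi(1,\dots,1)\le\Phi(0,\dots,0)$. We show that the Jacobian of $\Phi$ is a P-matrix, which contradicts (GN2).

Fix $\tau$ and put
$$D_l(dy)=\mathbb E\big[1_{E_l}VX^\tau;\ X^\tau\in dy\big].$$
This measure is nonzero and concentrated on $J_l$. It satisfies $D_l(dy)\le v_l\,y\,m_\tau(dy)$, and
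$$\partial_{\tau_l}F_{m_\tau}(s)=\sigma_ls\hat D_l(s). \tag{10}$$
The mass $\pi$ does not depend on $\tau$. By the implicit function theorem, $q=q_{m_\tau}(r)$ is smooth in $\tau$ for each $r\in(0,\pi)$, with
$$\partial_{\tau_l}q=-\sigma_l\,q\,\frac{\hat D_l(q)}{F'_{m_\tau}(q)},\qquad|\partial_{\tau_l}q|\le v_lq .$$

By (3), $U_{m_\tau}'(x)=\int qe^{-xq}\,w(dr)$. The first derivatives of the integrand in $(x,\tau)$ are uniformly bounded for $x\ge\underline x/2$. Hence $\Phi$ is $C^1$. With $f_l,g_l$ formed from $\omega_{m_\tau}$, we obtain
$$\partial_{\tau_l}U'_{m_\tau}(x)=-\sigma_l\big(f_l(x)-xg_l(x)\big). \tag{11}$$
Together with (7), this gives $\partial_{\tau_l}\Phi_j=\sigma_j\sigma_lA_{jl}$, where $A$ is the matrix of Lemma 2. The points $\xi_j(\tau)$ are ordered, since they lie in the closures of the $J_j$. Conjugation by $\operatorname{diag}(\sigma_j)$ preserves principal minors, so the Jacobian is a P-matrix. This proves (a).

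**Part (b).** Suppose that $W(b)\ge0$. Let
$$\xi_0=\max\{y\in[b,\bar x]:W'\ge0\text{ on }(b,y)\}.$$
Then $W(\xi_0)\ge0$. Let $E_0$ consist of $E$ and of the movers with $\min(X,\tilde X)<\xi_0$. We claim that
$$X<\tilde X\le\xi_0\quad\text{on }E_0. \tag{12}$$
This is clear on $E$. A mover with $\min(X,\tilde X)<b$ has $X<b\le\tilde X$. A mover with $b\le\min(X,\tilde X)<\xi_0$ has a path that meets $(b,\xi_0)$, so $X<\tilde X$ by (8). In both cases (8) gives $W'\ge0$ on $(b,\tilde X)$, and hence $\tilde X\le\xi_0$.

The remaining movers have paths in $[\xi_0,\bar x]$. Treat them as in (a), using the components of $\{W'\ne0\}\cap[\xi_0,\bar x]$. If there are no such movers, take $n=0$. On $E_0$, use an independent coin to set $X^\tau=\tilde X$ with probability $\tau_0$, and $X^\tau=X$ otherwise.

Then (10) also holds for $l=0$, with $\sigma_0=1$ and
$$D_0(dy)=\mathbb P\big(E_0\cap\{X<y<\tilde X\}\big)\,dy .$$
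By (12), this nonzero measure is concentrated on $J_0=(0,\xi_0)$. Add the component
$$\Phi_0(\tau)=-U_{m_\tau}(\xi_0)/\xi_0 .$$
Since $W(\xi_0)\ge0$, we again have $\Phi(1,\dots,1)\le\Phi(0,\dots,0)$.

By (12), $1-F_{m_\tau}(s)\ge\mathbb P(E)e^{-\xi_0s}$. Condition (S) then gives $-R'(F_{m_\tau}(s))\le C'e^{(1-\nu)\xi_0s}$, uniformly in $\tau$. For $x>(1-\nu)\xi_0$ we may therefore differentiate (1) under the integral, and the integrals in Lemma 2 are finite.

It follows that $\Phi$ is $C^1$ on the closed cube, that (11) holds, and that $\partial_{\tau_l}U_{m_\tau}(x)=-\sigma_lxf_l(x)$. The Jacobian is again $(\sigma_j\sigma_lA_{jl})$, now with the index $0$ present. Lemma 2 and (GN2) give a contradiction. ∎

### A.3 Proof of Theorem 1

*Existence.* We follow [10]. The argument needs only that $i\mapsto\mathcal X_i$ is a continuous correspondence with nonempty compact values in some $Y=\{0\}\cup[\underline x,\bar x]$, and that the cost is continuous on its graph.

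The map $(x,m)\mapsto U_m(x)$ is continuous on $Y\times\mathcal P(Y)$, by dominated convergence in (1). Indeed, if $m\ne\delta_0$, then $F_m$ is strictly increasing and $R$ has only countably many jumps. If $m=\delta_0$, we use the continuity of $R$ at $0$.

Let $\mathcal K$ be the compact convex set of laws on the graph of $i\mapsto\mathcal X_i$ with first marginal $\mu$. To $\Pi\in\mathcal K$ with second marginal $m$, associate the set of maximizers over $\Pi'\in\mathcal K$ of
$$\int\big(U_m(x)-C_i(x)\big)\,\Pi'(di,dx).$$
This correspondence has a closed graph and nonempty convex values. By the Kakutani–Fan–Glicksberg theorem it has a fixed point. Best responses admit a measurable selection, so the fixed point is concentrated on best responses and is an equilibrium.

*Uniqueness.* The function $U_m-C_i$ is strictly concave, so an equilibrium rate is a function of the type. Let $x,\tilde x$ be the rates of type $i$ in two equilibria. Optimality and convexity of $C_i$ give
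$$U_m'(x)(\tilde x-x)\le C_i(\tilde x)-C_i(x)\le U'_{\tilde m}(\tilde x)(\tilde x-x). \tag{13}$$
So (4) holds, and Proposition 1(a) applies with $\pi=1$. ∎

### A.4 Proof of Theorem 2

Part (i) follows from the existence argument in A.3. Part (ii) follows from Theorem 1, because the cost in (2) is convex on $(0,\infty)$ when $\gamma\ge1$. It remains to prove (iii).

Let $m,\tilde m$ have compact support in $(0,\infty)$. Put
$$\Delta=F_m-F_{\tilde m},\qquad h=-\int_0^1R'(F_{\tilde m}+t\Delta)\,dt.$$
The function $h\Delta^2=|R(F_m)-R(F_{\tilde m})|\,|\Delta|$ vanishes at $0$ and at infinity. Hence
$$\int(U_m-U_{\tilde m})\,d(m-\tilde m)=-\int_0^\infty h\Delta\Delta'\,ds=\frac12\int_0^\infty\Delta^2h'\,ds. \tag{14}$$
We have $h'<0$ if $p>1$, and $h'\ge0$ if $p\le1$.

For two equilibria, adding the optimality inequalities shows that the left side of (14) is nonnegative. If $p>1$, this forces $\Delta=0$, so $\rho$ is unique. This step is the argument of [9].

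Now let $p\le1$ and $\gamma<1$, and write $t_\pm=z_\pm^{2-\varepsilon}$. Take a mass $\eta$ of weak teams with $a=1$, and a mass $1-\eta$ of strong teams with $a=M$. Put
$$m_\pm=\eta\,\delta_{t_\pm}+(1-\eta)\,\delta_{Mt_+},\qquad d_\pm=U_{m_\pm}(t_+)-U_{m_\pm}(t_-)>0,$$
and choose
$$k=\frac{\theta d_-}{t_+^\gamma-t_-^\gamma}.$$
Applying (14) to $m_+$ and $m_-$ gives $d_+\ge d_-$.

As $\eta\to0$, both $U_{m_\pm}$ converge, locally uniformly with two derivatives, to
$$U(x)=\frac{R(0)\,x}{x+pMt_+}.$$
In particular, the limit of $k$ is $O(1/M)$. For large $M$, the limiting payoffs have two properties.

- The logarithmic derivative of $t^{1-\gamma}U'(t)$ is $\frac{1-\gamma}{t}-\frac{2}{t+pMt_+}$, which is positive on $[t_-,t_+]$. So a weak team's payoff is strictly convex as a function of $t^\gamma$.
- The function $U(Mt)=R(0)t/(t+pt_+)$ does not depend on $M$. So a strong team's payoff has a positive derivative on $[t_-,t_+]$.

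Fix such an $M$. Both properties hold under $m_\pm$ when $\eta$ is small. Strong teams then choose $t_+$, and weak teams choose an endpoint.

Under $m_-$, weak teams are indifferent between the endpoints, by the choice of $k$. Under $m_+$, they weakly prefer $t_+$, since $d_+\ge d_-$. So both $m_-$ and $m_+$ are equilibrium rate distributions. Their completion curves differ, because $\rho'(0)=R(0)\int x\,dm_\pm$. ∎

### A.5 Proof of Theorem 3

Choose $\bar x$ with $k(\bar x/\bar a)^\gamma>\theta R(0)$. Rates $x\ge\bar x$ give a negative payoff and are never chosen.

Let $m\ne\delta_0$. By (S), $U_m$ is strictly increasing and strictly concave on $(0,\infty)$. Since $\gamma>1$, the best positive rate of type $a$ is the unique solution $x_m(a)$ of
$$U_m'(x)=\frac{k\gamma\,x^{\gamma-1}}{\theta a^\gamma}. \tag{15}$$
It is increasing in $a$. By (15), $x_m(a)^{\gamma-1}/a^\gamma$ is then decreasing, so
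$$0<x_m(\underline a)\le x_m(a)\le L\,x_m(\underline a),\qquad L=(\bar a/\underline a)^{\gamma/(\gamma-1)}. \tag{16}$$

*Uniqueness.* The best payoff from a positive size is strictly increasing in $a$. Let $a(\cdot)$ be the nonincreasing quantile function of $\mu$, and let $u$ be uniform on $(0,1)$. Every equilibrium is therefore the law of $(a(u),X)$ with
$$X=x_m(a(u))\,1_{\{u<\pi\}},$$
where $X=0$ if $\pi=0$.

Realize two equilibria with the same $u$, and assume $\pi\le\tilde\pi$. Their positive rates lie in a compact subset of $(0,\infty)$ by (16). Inequality (13) gives (4) on $\{X>0\}$.

If $\pi=\tilde\pi$, then either both equilibria are zero or Proposition 1(a) gives $X=\tilde X$.

Suppose that $\pi<\tilde\pi$. On $E=\{\pi\le u<\tilde\pi\}$, entering at rate $\tilde X$ is optimal under $\tilde m$, while staying out is optimal under $m$. Hence $U_{\tilde m}(\tilde X)\ge U_m(\tilde X)$ on $E$. By continuity, the same inequality holds at $b=\operatorname{ess\,sup}_E\tilde X$. Since $\tilde X$ is nonincreasing in $u$, we have $\tilde X\ge b$ on $\{X>0\}$. This contradicts Proposition 1(b).

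*Existence.* If $\theta R(0)\le\kappa_0$, it is an equilibrium that no team is assembled. Otherwise fix $\pi_0\in(0,1)$ with $\theta R(\pi_0)>\kappa_0$. By A.3, the game with rates restricted to $\{0\}\cup[\eta,\bar x]$ has an equilibrium, with rate distribution $m$.

If $\pi\le\pi_0$, then $U_m\ge R(\pi_0)$ on $(0,\infty)$, and for small $\eta$ every team strictly prefers to enter. So $\pi>\pi_0$ for small $\eta$.

Entrants choose $\max(\eta,x_m(a))$. By (16), these rates lie in $[y,Ly]$, where $y=\max(\eta,x_m(\underline a))$. Thus
$$\pi_0(1-e^{-ys})\le F_m(s)\le Lys .$$
For $r\in[\pi_0/3,\pi_0/2]$, the number $y\,q_m(r)$ therefore lies in a compact subset of $(0,\infty)$ that does not depend on $\eta$. By (3), $yU_m'(y)\ge c_0$ for some $c_0>0$ independent of $\eta$.

On the other hand, $y\ge x_m(\underline a)$ and (15) give $yU_m'(y)\le k\gamma(y/\underline a)^\gamma/\theta$. So $y$ is bounded below independently of $\eta$. For small $\eta$ we conclude that $x_m(\underline a)>\eta$. The restriction then binds for no type, and we have an equilibrium of the unrestricted game. ∎

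### A.6 Proof of Theorem 4

**Part (i).** If the opponents' rates are independent with law $m$, a player's expected prize is given by (1) with the reward
$$R(r)=\sum_{n=0}^{N-1}\binom{N-1}{n}r^n(1-r)^{N-1-n}R_{n+1}.$$
This function is nonincreasing and nonconstant. Symmetric Bayes–Nash equilibria are exactly the equilibria of Definition 1 for this reward, so Theorem 1 applies.

**Part (ii).** Let $\hat F_i(s)=\frac1{N-1}\sum_{j\ne i}1_{\{Z_j\le x_js\}}$. The expected prize of player $i$ is
$$\int_0^\infty x_ie^{-x_is}\,\mathbb ER(\hat F_i(s))\,ds.$$
As in (3), it is strictly concave in $x_i$. Hence a Nash equilibrium exists, and every equilibrium is pure.

Let $B_i(x)$ be the derivative of this expected prize in $x_i$, and let $m_x$ be the empirical law of $x\in[\underline x,\bar x]^N$. The variable $\hat F_i(s)$ has mean $F_{m_x}(s)+O(1/N)$ and variance $O(1/N)$. Therefore, uniformly in $x$ and $i$,
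$$B_i(x)=U'_{m_x}(x_i)+O(N^{-1/2}),\qquad \partial_iB_i(x)=-\Gamma_{m_x}(x_i)+o(1). \tag{17}$$
If $R\in C^2$, Taylor's formula improves the first error to $O(1/N)$.

For $j\ne i$, let $\hat F_{ij}$ be $\hat F_i$ without its $j$-th term. Then
$$\partial_j\mathbb ER(\hat F_i(s))=se^{-x_js}\,\mathbb E\big[R(\hat F_{ij}(s)+\tfrac1{N-1})-R(\hat F_{ij}(s))\big].$$
By uniform continuity of $R'$, we get, uniformly in $x,i,j$,
$$N\partial_jB_i(x)=-\int(1-x_is)\,s\,e^{-(x_i+x_j)s}\,\omega_{m_x}(ds)+o(1). \tag{18}$$
The main terms in (17) and (18) are jointly continuous in the points $x_i,x_j$ and the measure $m_x$.

*Claim.* There are $N_0$ and $C$ such that the following holds for $N\ge N_0$, $x,\tilde x\in[\underline x,\bar x]^N$ and $\eta\ge0$. If
$$\operatorname{sgn}(\tilde x_i-x_i)\big(B_i(\tilde x)-B_i(x)\big)\ge-\eta\quad\text{for all }i, \tag{19}$$
then $\max_i|\tilde x_i-x_i|\le C\eta$.

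The claim implies the theorem. By the argument of (13), two Nash equilibria satisfy (19) with $\eta=0$. The pair $(x^*,x^N)$ satisfies (19) with $\eta=\max_i|B_i(x^*)-U'_{m_{x^*}}(x_i^*)|$, which is estimated in (17).

Suppose that the claim is false. Then there is a sequence with $N\to\infty$ along which (19) holds, $d:=\max_i|\tilde x_i-x_i|>0$ and $\eta=o(d)$.

*Step 1: $d\to0$.* Pass to a subsequence along which the empirical laws of the pairs $(x_i,\tilde x_i)$ converge to the law of some $(X,\tilde X)$. By (17) and (19), this pair satisfies (4). Proposition 1(a) gives $X=\tilde X$. Call the common law $m$.

Thus $\frac1N\sum_j|\tilde x_j-x_j|\to0$, and the empirical laws of all points on the segment from $x$ to $\tilde x$ converge uniformly to $m$. Integrate (17) and (18) along this segment. By (19),
$$\Big(\min_{[\underline x,\bar x]}\Gamma_m-o(1)\Big)d\le\eta+\frac{C'}N\sum_j|\tilde x_j-x_j|.$$
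Hence $d\to0$.

*Step 2: linearization.* Put $u_i=(\tilde x_i-x_i)/d$. Along a further subsequence, $\frac1N\sum_iu_i\delta_{x_i}$ converges weakly to a signed measure $D$. Define the analytic function
$$\phi(y)=-\int(1-ys)\,s\,e^{-ys}\hat D(s)\,\omega_m(ds).$$
Integrating along the segment again, we obtain, uniformly in $i$,
$$\frac{B_i(\tilde x)-B_i(x)}d=-\Gamma_m(x_i)u_i+\phi(x_i)+o(1).$$
Now (19) gives
$$-\phi^-(x_i)-o(1)\le\Gamma_m(x_i)u_i\le\phi^+(x_i)+o(1).$$
Since $\max_i|u_i|=1$, we have $\phi\not\equiv0$, and hence $D\ne0$. In the limit,
$$-\phi^-\,m\le\Gamma_m\,D\le\phi^+\,m. \tag{20}$$

*Step 3: contradiction.* Let $J_1,\dots,J_n$ be, from left to right, the components of $\{\phi\ne0\}\cap[\underline x,\bar x]$ that are charged by $|D|$. Let $\sigma_l$ be the sign of $\phi$ on $J_l$, and let $D_l$ be the restriction of $|D|$ to $J_l$. Put
$$v_l=\max_{y\in\overline{J_l}}\frac{|\phi(y)|}{y\,\Gamma_m(y)},$$
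and let $\xi_l$ attain this maximum. By (20), $D=\sum_l\sigma_lD_l$ and $D_l(dy)\le v_l\,y\,m(dy)$. The matrix of Lemma 2 for these data satisfies
$$(A\sigma)_j=-\phi(\xi_j)+\sigma_j\xi_jv_j\Gamma_m(\xi_j)=0\qquad\text{for all }j.$$
This is impossible for a P-matrix. The claim follows. ∎

## References

1. Bayraktar, E., Cvitanić, J., Zhang, Y.: Large tournament games. Ann. Appl. Probab. 29, 3695–3744 (2019)
2. Bayraktar, E., Zhang, Y.: A rank-based mean field game in the strong formulation. Electron. Commun. Probab. 21, no. 72 (2016)
3. Clark, D.J., Riis, C.: A multi-winner nested rent-seeking contest. Public Choice 87, 177–184 (1996)
4. Friedland, S.: Weak interlacing properties of totally positive matrices. Linear Algebra Appl. 71, 95–100 (1985)
5. Fu, Q., Lu, J.: Micro foundations of multi-prize lottery contests: a perspective of noisy performance ranking. Soc. Choice Welf. 38, 497–517 (2012)
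6. Fu, Q., Wu, Z., Zhu, Y.: On equilibrium existence in generalized multi-prize nested lottery contests. J. Econ. Theory 200, 105377 (2022)
7. Fu, Q., Wu, Z., Zhu, Y.: On equilibrium uniqueness in generalized multi-prize nested lottery contests. Games Econ. Behav. 139, 180–199 (2023)
8. Gale, D., Nikaido, H.: The Jacobian matrix and global univalence of mappings. Math. Ann. 159, 81–93 (1965)
9. Lasry, J.-M., Lions, P.-L.: Mean field games. Jpn. J. Math. 2, 229–260 (2007)
10. Mas-Colell, A.: On a theorem of Schmeidler. J. Math. Econ. 13, 201–206 (1984)
11. Nutz, M., Zhang, Y.: A mean field competition. Math. Oper. Res. 44, 1245–1263 (2019)
12. Pinkus, A.: Totally Positive Matrices. Cambridge University Press (2010)
13. Szidarovszky, F., Okuguchi, K.: On the existence and uniqueness of pure Nash equilibrium in rent-seeking games. Games Econ. Behav. 18, 135–140 (1997)
14. Yu, X., Zhang, Y., Zhou, Z.: Teamwise mean field competitions. arXiv:2006.14472 (2020)
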